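\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diam}{diam}
\newcommand{\conv}{\operatorname{conv}_\sigma}
\newcommand{\cconv}{\overline{\operatorname{conv}}_\sigma}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A short proof of the fixed point theorems for metric spaces
with a conical geodesic bicombing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of G.~Basso's two fixed point theorems for
isometries of complete metric spaces with a conical geodesic bicombing. The fixed
point is the limit of an explicit sequence, each term of which is an average of
finitely many translates of the preceding one. The proof uses no measures, no
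barycenter map and no other fixed point theorem, and it does not need the midpoint
property.
\end{abstract}

\section{Introduction}

A group that acts isometrically on a complete CAT(0) space and has a bounded orbit
fixes a point, cf.\ \cite[Corollary II.2.8]{BH}. Under weaker notions of non-positive
curvature a bounded orbit is not enough: G.~Basso found a fixed point free isometry
of a bounded complete Busemann space, cf.\ \cite[Section 2]{Bas}. He also proved that
compactness assumptions restore the conclusion. The purpose of this note is to give
a short proof of his two main results.

We first fix the terminology. Let \((X,d)\) be a metric space. A \emph{conical
geodesic bicombing} \(\sigma\) on \(X\), cf.\ \cite{DL15}, selects for every ordered
pair of points \(x,y\) a constant speed geodesic \(\sigma_{xy}\colon[0,1]\to X\) from
\(x\) to \(y\) in such a way that
\begin{equation}\label{conical}
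d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq (1-t)\,d(x,x')+t\,d(y,y')
\end{equation}
for all \(x,y,x',y'\in X\) and \(t\in[0,1]\). Banach spaces, Busemann spaces and
injective metric spaces all carry such a selection. A subset of \(X\) is
\emph{\(\sigma\)-convex} if it contains \(\sigma_{xy}([0,1])\) whenever it contains
\(x\) and \(y\). We write \(\conv(A)\) for the smallest \(\sigma\)-convex set that
contains \(A\), and \(\cconv(A)\) for its closure. An isometry \(g\) of \(X\) is
\emph{\(\sigma\)-equivariant} if \(g\circ\sigma_{xy}=\sigma_{g(x)g(y)}\) for all
\(x,y\in X\).

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{Bas}}]\label{first}
Let \(\sigma\) be a conical geodesic bicombing on a complete metric space \((X,d)\),
and let \(\Sigma\) be a semigroup of \(\sigma\)-equivariant isometries of \(X\).
Assume that \(K\subset X\) is non-empty and compact and that \(s(K)=K\) for every
\(s\in\Sigma\). Then the elements of \(\Sigma\) have a common fixed point in
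\(\cconv(K)\).
\end{theorem}

The proof in \cite{Bas} obtains an invariant measure from Ryll-Nardzewski's theorem
and applies to it the contracting barycenter map of A.~Es-Sahib and H.~Heinich
\cite{EH} and A.~Navas \cite{Nav}. The construction of this map is the hard part.
Navas had already combined it with Haar measure to treat compact groups acting on
Busemann spaces. For finite groups a barycenter of finite tuples suffices, cf.\
\cite[Theorem 4.1]{DL16} and \cite[Proposition 1.3]{Dan}. In \cite[p.~620]{Nav},
Navas also sketches a direct argument, which starts from an invariant set of least
diameter. As pointed out in \cite{Bas}, that argument requires \(\cconv(K)\) to be
compact. This can fail even if \(K\) is finite, cf.\ \cite{BKS}, and \cite{Goo} for
an example in a complete CAT(0) space.

Our proof adapts the averaging argument by which J.~von Neumann constructed the mean
of an almost periodic function, cf.\ \cite{vN}. In an average over a finite net one
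term is small and no term exceeds the diameter of the orbit, so averaging shrinks
the orbit. Similar averages are classical in fixed point theory on compact convex
sets, cf.\ \cite{DeM,Tak}. The observation that lets us do without compactness of
\(\cconv(K)\) is that two equivariant isometries that are \(\epsilon\)-close on \(K\)
are \(\epsilon\)-close on all of \(\cconv(K)\). Hence a single finite set of
isometries provides a net in every orbit in \(\cconv(K)\). The orbits therefore shrink
at a uniform rate, and completeness yields the fixed point.

The second result concerns a single isometry, one of whose orbits visits a compact
set with positive upper Banach density. We write \(\mathbf{1}_K\) for the indicator
function of \(K\).

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Bas}}]\label{second}
Let \(\sigma\) be a conical geodesic bicombing on a complete metric space \((X,d)\),
and let \(\phi\) be a \(\sigma\)-equivariant isometry of \(X\). Assume that
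\begin{equation}\label{density}
\limsup_{k\to+\infty}\left(\sup_{l\geq0}\frac1k\sum_{i=l}^{l+k-1}
\mathbf{1}_K(\phi^{i}(x_0))\right)>0
\end{equation}
for some point \(x_0\in X\) and some compact set \(K\subset X\). Then \(\phi\) has a
fixed point in \(\cconv(\{\phi^k(x_0):k\geq0\})\).
\end{theorem}

In \cite{Bas} this is derived from the barycenter map and an extension of the
Oxtoby--Ulam theorem on invariant measures, by way of a statement for semigroups
with a F\o lner sequence. We neither use nor reprove these auxiliary results. Instead
we show by counting that \eqref{density} forces the orbit of \(x_0\) to be totally
bounded, so that Theorem~\ref{second} is a consequence of Theorem~\ref{first}.

Both theorems are stated in \cite{Bas} under the further hypothesis that
\(\sigma_{xy}(\frac12)=\sigma_{yx}(\frac12)\) for all \(x,y\), called the midpoint
property. It plays no role below. It can also be removed by the symmetrization of
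Basso and B.~Miesch \cite[Proposition 1.3]{BM}, which is equivariant, as noted in
\cite{Dan}.

Section~\ref{hulls} contains two immediate consequences of \eqref{conical}, and
Section~\ref{compact} contains the counting argument, which is needed only for
Theorem~\ref{second}. The theorems are proved in Section~\ref{proofs}.

\section{Convex hulls and averages}\label{hulls}

In this section \(\sigma\) is a conical geodesic bicombing on a metric space
\((X,d)\). By \eqref{conical}, the point \(\sigma_{xy}(t)\) depends continuously on
\((x,y)\), so the closure of a \(\sigma\)-convex set is \(\sigma\)-convex. Thus
\(\cconv(A)\) is the smallest closed \(\sigma\)-convex set that contains \(A\). Taking
\(x'=y'=z\) in \eqref{conical} gives
\begin{equation}\label{ball}
d(\sigma_{xy}(t),z)\leq(1-t)\,d(x,z)+t\,d(y,z).
\end{equation}

\begin{lemma}\label{hull}
Let \(A\subset X\), \(z\in X\) and \(r\geq0\), and let \(g,h\) be
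\(\sigma\)-equivariant isometries of \(X\). If one of the following statements holds
for all \(x\in A\), then it holds for all \(x\in\cconv(A)\):
\[
\textup{(a)}\ \ d(x,z)\leq r,\qquad
\textup{(b)}\ \ d(gx,hx)\leq r,\qquad
\textup{(c)}\ \ gx\in\cconv(A).
\]
\end{lemma}

\begin{proof}
Each statement defines a closed set of points \(x\), and it suffices to see that this
set is \(\sigma\)-convex. For (a) this is \eqref{ball}. For (b), equivariance and
\eqref{conical} give
\[
d(g\sigma_{xy}(t),h\sigma_{xy}(t))\leq(1-t)\,d(gx,hx)+t\,d(gy,hy).
\]
For (c) it follows from equivariance and the \(\sigma\)-convexity of \(\cconv(A)\).
\end{proof}

As an average we use the \emph{inductive mean}, cf.\ \cite{Stu}. It is defined by
\(m(y_1):=y_1\) and
\[
m(y_1,\dots,y_n):=\sigma_{p\,y_n}(1/n),\qquad\text{where } p:=m(y_1,\dots,y_{n-1}).
\]
It may depend on the order of the points, which will not matter.

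\begin{lemma}\label{mean}
The point \(m(y_1,\dots,y_n)\) lies in \(\conv(\{y_1,\dots,y_n\})\), and
\[
d(m(y_1,\dots,y_n),z)\leq\frac1n\sum_{i=1}^n d(y_i,z)\qquad\text{for all } z\in X.
\]
\end{lemma}

\begin{proof}
Both claims follow by induction on \(n\), the second from \eqref{ball} with
\(t=1/n\).
\end{proof}

\section{Existence of a compact invariant set}\label{compact}

Basso showed that \eqref{density} implies that the orbit of \(x_0\) is bounded, cf.\
\cite[Lemma 5.2]{Bas}. He used the fact that the difference set of a set of positive
upper Banach density has bounded gaps, cf.\ \cite[Theorem 3.19]{Fur}. The usual
packing argument behind that fact gives more.

\begin{lemma}\label{orbit}
Let \(\phi\) be a distance preserving self-map of a complete metric space \((X,d)\).
Assume that \eqref{density} holds for a point \(x_0\) and a compact set \(K\). Then
the closure \(L\) of \(\{\phi^k(x_0):k\geq0\}\) is compact and \(\phi(L)=L\).
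\end{lemma}

\begin{proof}
Let \(\alpha>0\) be the left hand side of \eqref{density} and put
\(u_i:=\mathbf{1}_K(\phi^i(x_0))\). Given \(\epsilon>0\), cover \(K\) by \(N\) sets of
diameter less than \(\epsilon\). Suppose that \(0\leq a_1<\dots<a_q\) are integers
such that the points \(\phi^{a_j}(x_0)\) have mutual distances at least \(\epsilon\).
For every \(i\geq0\) the same is true of the points \(\phi^{i+a_j}(x_0)\), so at most
\(N\) of them lie in \(K\). That is, \(\sum_{j=1}^q u_{i+a_j}\leq N\). Shifting an
interval of summation by \(a_j\) changes the sum of the \(u_i\) by at most \(a_q\).
Hence, for all \(k\geq1\) and \(l\geq0\),
\[
q\left(\sum_{i=l}^{l+k-1}u_i-a_q\right)
\leq\sum_{i=l}^{l+k-1}\sum_{j=1}^q u_{i+a_j}\leq kN.
\]
Dividing by \(k\), taking the supremum over \(l\) and letting \(k\to+\infty\), we get
\(q\leq N/\alpha\). So the orbit contains no infinite \(\epsilon\)-separated set, for
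any \(\epsilon>0\). It is therefore totally bounded, and \(L\) is compact.

Clearly \(\phi(L)\) is a compact subset of \(L\). If some \(z\in L\) had distance
\(r>0\) from \(\phi(L)\), then \(d(\phi^i(z),\phi^j(z))=d(z,\phi^{j-i}(z))\geq r\) for
all \(0\leq i<j\), which contradicts the compactness of \(L\). Thus \(\phi(L)=L\).
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{first}]
Let \(G\) be the group generated by \(\Sigma\). Its elements are
\(\sigma\)-equivariant and map \(K\) onto \(K\). By the Arzel\`a--Ascoli theorem,
\(G\) is totally bounded for the pseudometric \(\rho(g,h):=\max_{x\in K}d(gx,hx)\).
Listing a finite \(1\)-net of \(G\), then a finite \(\frac12\)-net, and so on, we
obtain a sequence \(g_1,g_2,\dots\) in \(G\) such that
\[
\epsilon_n:=\sup_{g\in G}\,\min_{1\leq i\leq n}\rho(g_i,g)\longrightarrow0 .
\]
Choose \(x_1\in K\) and define, for \(n\geq1\),
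\[
x_{n+1}:=m(g_1x_n,\dots,g_nx_n),\qquad
C_n:=\cconv(Gx_n),\qquad
\delta_n:=\diam(Gx_n).
\]
The set \(C_n\) is \(G\)-invariant by Lemma~\ref{hull}(c) and contains \(x_{n+1}\) by
Lemma~\ref{mean}. Hence \(\cconv(K)\supset C_1\supset C_2\supset\cdots\). These sets
are bounded by Lemma~\ref{hull}(a), so every \(\delta_n\) is finite.

Let \(g\in G\). Since \(x_n\in\cconv(K)\), Lemma~\ref{hull}(b) gives
\(d(g_ix_n,gx_n)\leq\rho(g_i,g)\). Thus one of the distances \(d(g_ix_n,gx_n)\),
\(1\leq i\leq n\), is at most \(\epsilon_n\), and the other \(n-1\) are at most
\(\delta_n\). By Lemma~\ref{mean},
\[
d(x_{n+1},gx_n)\leq\frac{(n-1)\delta_n+\epsilon_n}{n}.
\]
As \(g\) was arbitrary, Lemma~\ref{hull}(a) shows that the same bound holds for the
distance from \(x_{n+1}\) to any point of \(C_n\), and in particular to any point of
\(Gx_{n+1}\). Because \(G\) is a group of isometries, we have
\(\delta_{n+1}=\sup_{g\in G}d(x_{n+1},gx_{n+1})\). Therefore
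\(n\delta_{n+1}\leq(n-1)\delta_n+\epsilon_n\), and summing these inequalities yields
\[
\delta_{n+1}\leq\frac{\epsilon_1+\dots+\epsilon_n}{n}\longrightarrow0 .
\]
By Lemma~\ref{hull}(a), the set \(C_n\) lies in the closed ball of radius
\(\delta_n\) about \(x_n\). Since \(X\) is complete, the nested non-empty closed sets
\(C_n\) have exactly one common point \(x_\star\), and it lies in \(\cconv(K)\). Every
\(C_n\) is \(G\)-invariant, so \(G\) fixes \(x_\star\).
\end{proof}

Note that the proof also gives the error bound
\(d(x_{n+1},x_\star)\leq(\epsilon_1+\dots+\epsilon_n)/n\).

\begin{proof}[Proof of Theorem \ref{second}]
Put \(A:=\{\phi^k(x_0):k\geq0\}\). By Lemma~\ref{orbit}, the closure \(L\) of \(A\) is
compact and \(\phi(L)=L\). Theorem~\ref{first}, applied to \(L\) and
\(\Sigma=\{\phi^k:k\geq1\}\), provides a fixed point of \(\phi\) in
\(\cconv(L)=\cconv(A)\).
\end{proof}

We have taken isometries to be surjective, but both theorems remain true for
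\(\sigma\)-equivariant maps that merely preserve distances. Indeed, let \(s\) be such
a map with \(s(K)=K\), and put \(C:=\cconv(K)\). The proof of Lemma~\ref{hull}(c) gives
\(s(C)\subset C\). The set \(s(C)\) is complete and \(\sigma\)-convex and contains
\(K\), so \(s(C)=C\). Theorem~\ref{first} thus applies with \(C\) in place of \(X\),
and Theorem~\ref{second} follows as before.

\begin{thebibliography}{BKS24}

\bibitem[Bas18]{Bas} G.~Basso, \emph{Fixed point theorems for metric spaces with a
conical geodesic bicombing}, Ergodic Theory Dynam. Systems 38 (2018), 1642--1657.
Numbering as in arXiv:1509.01691.

\bibitem[BKS24]{BKS} G.~Basso, Y.~Krifka and E.~Soultanis, \emph{A non-compact convex
hull in generalized non-positive curvature}, Math. Ann. 390 (2024), arXiv:2301.03835.

\bibitem[BM19]{BM} G.~Basso and B.~Miesch, \emph{Conical geodesic bicombings on
subsets of normed vector spaces}, Adv. Geom. 19 (2019), 151--164.

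\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem[Dan25]{Dan} D.~Danielski, \emph{On boundaries of bicombable spaces},
arXiv:2503.06673.

\bibitem[DeM63]{DeM} R.~DeMarr, \emph{Common fixed points for commuting contraction
mappings}, Pacific J. Math. 13 (1963), 1139--1141.

\bibitem[DL15]{DL15} D.~Descombes and U.~Lang, \emph{Convex geodesic bicombings and
hyperbolicity}, Geom. Dedicata 177 (2015), 367--384.

\bibitem[DL16]{DL16} D.~Descombes and U.~Lang, \emph{Flats in spaces with convex
geodesic bicombings}, Anal. Geom. Metr. Spaces 4 (2016), 68--84.

\bibitem[EH99]{EH} A.~Es-Sahib and H.~Heinich, \emph{Barycentre canonique pour un
espace m\'etrique \`a courbure n\'egative}, S\'eminaire de Probabilit\'es XXXIII,
Lecture Notes in Math. 1709, Springer, 1999, 355--370.

\bibitem[Fur81]{Fur} H.~Furstenberg, \emph{Recurrence in ergodic theory and
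combinatorial number theory}, Princeton University Press, 1981.

\bibitem[Goo26]{Goo} A.~Goodwin, \emph{A finite set with noncompact closed convex hull
in a Hadamard space}, arXiv:2609.06455.

\bibitem[Nav13]{Nav} A.~Navas, \emph{An \(L^1\) ergodic theorem with values in a
non-positively curved space via a canonical barycenter map}, Ergodic Theory Dynam.
Systems 33 (2013), 609--623.

\bibitem[vN34]{vN} J.~von Neumann, \emph{Almost periodic functions in a group. I},
Trans. Amer. Math. Soc. 36 (1934), 445--492.

\bibitem[Stu03]{Stu} K.-T.~Sturm, \emph{Probability measures on metric spaces of
nonpositive curvature}, Contemp. Math. 338, Amer. Math. Soc., 2003, 357--390.

\bibitem[Tak70]{Tak} W.~Takahashi, \emph{A convexity in metric space and nonexpansive
mappings, I}, K\=odai Math. Sem. Rep. 22 (1970), 142--149.

\end{thebibliography}
\end{document}
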